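# The Effective Action of Chiral W Gravity to All Orders with an Explicit Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the path integral over the gauge fields of chiral $W$ gravity, for the principal $W$ algebra of any simple Lie algebra, with a smooth cutoff on the gauge field propagator. We prove that every order of the loop expansion has a limit without counterterms. The limit is a constrained WZW action whose level obeys the KPZ relation exactly. The shape of the cutoff enters only through a local redefinition of the sources. For $W_3$ gravity this establishes the all-order form of the effective action without the conjecture on the WZW measure on which it has rested. We also compute the cutoff dependence of the two $W_3$ field renormalizations at one loop. They are not universal, and in general they do not come from a single constant $Z_A$.

## 1. Introduction

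A conformal field theory with currents $W_a$ induces an action for the chiral gauge fields $\mu_a$ that couple to these currents. Quantizing the gauge fields then gives the effective action:

$$e^{-\Gamma_{ind}[\mu]}=\big\langle e^{-\int\mu_aW_a}\big\rangle ,\qquad e^{-\Gamma_{eff}[\mathcal T]}=\int\mathcal D\mu\;e^{\int\mu_a\mathcal T_a-\Gamma_{ind}[\mu]} .\tag{1.1}$$

The induced action is nonlocal, and for a nonlinear algebra it is itself a series in $1/c$. Nevertheless, the work of Polyakov and of Knizhnik, Polyakov and Zamolodchikov [1], and the one-loop calculations [2, 3], suggested a simple answer. It is that $\Gamma_{eff}$ equals its classical limit, a constrained WZW action [4], up to renormalizations of the level and of the sources. For $W_3$ gravity this was conjectured by Schoutens, Sevrin and van Nieuwenhuizen [3].

De Boer and Goeree [5] derived such a formula from a gauged WZW model. They assumed that the effective action of the nonlocal WZW theory is multiplicatively renormalized (their conjecture 1), they adopted the value $k+2h^\vee$ for its level, and they left a field renormalization $Z_A$ undetermined. Sevrin, Thielemans and Troost [6] extended this formal argument to all $sl_2$ embeddings.

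Regulated calculations have concentrated on the affine case. De Wit, Grisaru and van Nieuwenhuizen [7] treated the local WZW model at two loops and the nonlocal one at one loop. Sevrin, Siebelink and Troost [8] traced the conflicting values of $Z_A$ to the regularization. They also argued, with a covariant higher-derivative regulator, that their one-loop result for affine currents is complete. As far as we know, the integral (1.1) for a nonlinear $W$ algebra has not been evaluated with a regulator beyond one loop.

In this paper we evaluate it to all orders, for every principal $W$ algebra and a large class of cutoffs. No assumption about a functional measure is made. We write the currents in terms of free bosons, which the gauge fields make massive. Removing the cutoff leaves a theory whose graphs have at most one loop. A Ward identity for the screening charges then shows that the high momentum modes have replaced the quantum Miura map by the classical one. The remaining loop is the jacobian of that map, and it shifts the level by the dual Coxeter number.

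Our tools are the flow equation method of Polchinski and of Keller, Kopper and Salmhofer [9], and the Feigin–Frenkel description of $W$ algebras by screening charges [10]. One-loop exactness of an action that is linear in one field is a familiar mechanism. Garner, Williams and Balduf [11] recently used it to construct $W$ algebras from a three-dimensional theory, which is a different problem from (1.1).

The theorem is stated in section 3 and proved in sections 4 to 6. Section 7 treats the renormalization constants of $W_3$ gravity. All statements concern formal power series on the plane.

## 2. The Induced Action of W Gravity

We write $\int=\frac1\pi\int d^2z$ and $\delta=\bar\partial(1/z)$. In momentum space $\partial=ip$, $\bar\partial=i\bar p$ and $\int_q=\frac1\pi\int d^2q$.

Let $\mathfrak g$ be simple of rank $r$, with long roots of squared length 2, dual Coxeter number $h^\vee$, and Weyl vectors $\rho,\rho^\vee$. Let $(e,2\rho^\vee,f)$ be a principal $sl_2$ triple and $\mathfrak b=\mathfrak h\oplus\mathfrak n$ the Borel subalgebra containing $e$. The space $\mathfrak s=\ker\mathrm{ad}\,e$ has a basis $E_a$ whose degrees are the exponents $d_a$. The spins are $s_a=d_a+1$.

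Take an $\mathfrak h$-valued field $\phi$ and put $v=\partial\phi$. There is a unique gauge transformation $\mathsf n(v)\in\exp\mathfrak n$ such that [12]

$$\mathsf n\,(\partial+f-v)\,\mathsf n^{-1}=\partial+f+\sum_aw_aE_a .\tag{2.1}$$

This defines the classical Miura map $v\mapsto w(v)$. Each $w_a$ is a differential polynomial of weight $s_a$, where $v$ and $\partial$ have weight one. We choose the $E_a$ so that the vectors $(\mathrm{ad}f)^{d_a}E_a$ form an orthonormal basis of $\mathfrak h$. Linearizing (2.1) in this basis, and adjusting signs, gives

$$w_a=\partial^{d_a}v_a+O(v^2).$$

We quantize $\phi$ with the weight $e^{-S_0/\hbar}$, where

$$S_0=\tfrac12\int\partial\phi\cdot\bar\partial\phi,\qquad \phi_a(z)\phi_b(0)\sim-\hbar\,\delta_{ab}\log|z|^2 .\tag{2.2}$$

For a simple root $\alpha$ let $V=e^{\alpha\cdot\phi}$, and let $D_\alpha$ be the variation $\delta v=\alpha V$. We use two results of Feigin and Frenkel [10].

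**(a)** A differential polynomial in $v$ is annihilated by all $D_\alpha$ if and only if it is a differential polynomial in the $w_a$.

**(b)** There are normal ordered differential polynomials $P_a=w_a+O(\hbar)$ of weight $s_a$, with coefficients in $\mathbb C[[\hbar]]$, such that $\mathrm{Res}_{x=y}V(x)P_a(y)=0$ for every simple root. They generate the quantum $W$ algebra.

The stress tensor is $\hbar^{-1}\big(-\frac12v^2+(\rho^\vee+\hbar\rho)\cdot\partial v\big)$, and its central charge is

$$c=r+\frac{12}{\hbar}\,|\rho^\vee+\hbar\rho|^2 .\tag{2.3}$$

We take $W_a=P_a/\hbar$ and $\mathcal T_a=t_a/\hbar$ in (1.1).

The correlators of the currents are rational functions with poles on the diagonals. As usual they are read as principal value distributions [13]. These are tempered and covariant under $z\to\zeta z$, and taking principal values commutes with $\partial$ and with multiplication by holomorphic polynomials. After a partial fraction decomposition, $\bar\partial$ acts on them through $\bar\partial(1/z)=\delta$. This is the operator product definition of $\Gamma_{ind}$.

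Finally we need the WZW action as a functional of $A=g^{-1}\partial g$. It is determined by

$$\delta S_{WZW}(A)=\int\delta A\cdot\bar A,\qquad \partial\bar A+[A,\bar A]=\bar\partial A,\qquad S_{WZW}(f)=0,$$

and it is the functional called $S^-_{WZW}$ in [5]. For $A\in f+\mathfrak b$, a gauge transformation with parameter $\xi\in\mathfrak n$ changes it by $-\int\xi\cdot\bar\partial A=0$. For $A=f-v$, the Cartan component of $\bar A$ is $-\bar\partial\phi$, so that $\delta S_{WZW}=\delta S_0$. Hence we have the standard identity

$$S_{WZW}\Big(f+\sum_aw_a(v)E_a\Big)=S_0[\phi].\tag{2.4}$$

## 3. The Effective Action of W Gravity

Let $\chi$ be any smooth function on $[0,\infty)$ with $\chi(0)=1$ that decreases rapidly together with all its derivatives. We write $\chi$ for $\chi(|p|^2/\Lambda^2)$.

At leading order, the quadratic kernel of $\hbar\Gamma_{ind}$ is $(-1)^{s_a}\partial^{2s_a-1}/\bar\partial$. We regulate (1.1) by multiplying the corresponding propagator by $\chi$ in every graph. With the free bosons restored, this means integrating $e^{-S/\hbar}$ over $\phi$ and $\mu$, where

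$$S=S_0+\int\mu_a\big(P_a(v)-t_a\big)+\tfrac12\int\mu_a\,(\chi^{-1}-1)(-1)^{s_a}\frac{\partial^{2s_a-1}}{\bar\partial}\,\mu_a .\tag{3.1}$$

Only the gauge fields are regulated, so the $\phi$ integral still gives the exact induced action.

We put $\int\mu_a\partial^{d_a}v_a$ in the free action. The interaction is then

$$U=\int\mu_aR_a,\qquad R_a=P_a-\partial^{d_a}v_a .$$

Inverting the quadratic form gives propagators $\hbar G$ that are diagonal in $a$. With $s=s_a$ they are

$$G_{\phi\phi}=\frac{1-\chi}{|p|^2},\qquad G_{\phi\mu}=\theta\chi\,\partial^{-s},\qquad G_{\mu\mu}=\theta\chi\,(-1)^s\,\bar\partial\,\partial^{1-2s}.\tag{3.2}$$

The first is smooth at $p=0$, and the other two have only holomorphic poles. We have inserted a smooth function $\theta$ of $|p|^2/\lambda^2$, equal to 0 for $|p|\le\lambda/2$ and to 1 for $|p|\ge\lambda$. As $\lambda\to0$ it assigns these poles their principal value. This infrared prescription is part of our definition of (1.1).

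Normal ordering means that no $\phi\phi$ line returns to its own vertex. Products of $\phi\phi$ lines are principal values in position space, as in section 2.

These rules define $\Gamma^{\lambda,\Lambda}_{eff}[t]$ as a series in $\hbar$ and $t$, from which we drop the constant term. External momenta are called generic if no proper partial sum of them vanishes.

**Theorem.** *Fix $\mathfrak g$, the generators $P_a$ and the function $\chi$. Every coefficient of $\Gamma^{\lambda,\Lambda}_{eff}[t]$ converges, as a distribution at generic momenta, when $\Lambda\to\infty$ and $\lambda\to0$ in any order. The limit is*

$$\Gamma_{eff}[t]=k_c\,S_{WZW}\Big(f+\sum_aw_aE_a\Big),\qquad t_a=F_a(w),\qquad k_c=\frac1\hbar-h^\vee .\tag{3.3}$$

*Here $F_a=w_a+O(\hbar)$ is a differential polynomial of weight $s_a$ in the $w_b$, with coefficients in $\mathbb C[[\hbar]]$. Only $F$ depends on $\chi$. In particular the level satisfies the KPZ relation*

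$$c=r+\frac{12\,\big|(k_c+h^\vee)\rho^\vee+\rho\big|^2}{k_c+h^\vee}.\tag{3.4}$$

The freedom in $F$ does not make the level ambiguous. For $sl_2$, for instance, $F=zw$, and the terms quadratic and cubic in $t$ determine $k_cz^{-2}$ and $k_cz^{-3}$.

## 4. Removing the Cutoff

Let $\langle\cdot\rangle$ denote the Gaussian average with covariance $\hbar G$ around a smooth background $(\phi,\mu)$. For a local operator $O$ define

$$e^{-L/\hbar}=\langle e^{-U/\hbar}\rangle,\qquad L_O(x)=e^{L/\hbar}\langle O(x)e^{-U/\hbar}\rangle .$$

Completing the square gives

$$\hbar\,\Gamma^{\lambda,\Lambda}_{eff}[t]=L[G_{\phi\mu}t,\,G_{\mu\mu}t]-\tfrac12\int t\,G_{\mu\mu}\,t .\tag{4.1}$$

Assign the weights $(0,0)$ to $\phi$, $(-d_a,1)$ to $\mu_a$, $(1,0)$ to $\partial$ and $(0,1)$ to $\bar\partial$. We need two insertions. One is $O=V$. The other is $O=Y$, a finite sum of terms $\partial^i\mu_a\,Q(v)V$ of total weights $(-1,1)$, where $Q$ is a differential polynomial.

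Let $X(p;\lambda,\Lambda)$ be a vertex of $L$, $L_V$ or $L_Y$. By this we mean the coefficient of $\hbar^l$ with $m$ external $\phi$ legs and $n$ external legs $\mu_{a_1},\dots,\mu_{a_n}$. Rotations and dilatations give

$$X(\zeta p;|\zeta|\lambda,|\zeta|\Lambda)=\zeta^{\Delta}\bar\zeta^{\bar\Delta}X(p;\lambda,\Lambda),\tag{4.2}$$

with the following exponents:

| | $L$ | $L_V$ | $L_Y$ |
|---|---|---|---|
| $\Delta$ | $1+\sum d_{a_i}$ | $\sum d_{a_i}$ | $-1+\sum d_{a_i}$ |
| $\bar\Delta$ | $1-n$ | $-n$ | $1-n$ |

We write $D=\Delta+\bar\Delta$ for the dimension of $X$.

Each vertex is a finite sum of graphs. It is smooth in $p$, with polynomially bounded derivatives. To see this, note that the kernels of $G_{\phi\mu}$ and $G_{\mu\mu}$ are Schwartz functions. The kernel of $G_{\phi\phi}$ is $-\log|z|^2$ plus a smooth function, and it decreases rapidly at infinity. Every $\phi\phi$ line carries at least one $\partial$, because undifferentiated fields $\phi$ occur only at the insertion. Such a line is therefore a Schwartz function divided by a power of $z$. A connected graph is thus a principal value distribution times a Schwartz function of the relative positions, and its Fourier transform has the stated property.

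Now consider a Taylor coefficient of $X$ at $p=0$, of degree $j$ in the momenta and $\bar j$ in their conjugates, with $j+\bar j\le D$. By (4.2) it vanishes unless $j-\bar j=\Delta-\bar\Delta$, and then $\bar j\le\bar\Delta$. This is impossible for $\bar\Delta<0$.

It is also impossible for $\bar\Delta=1$, which means $n=0$. In $L_Y$ we would need $j=\bar j-2<0$. In $L$ we would need $j=\bar j\le1$. But $L$ depends on $\phi$ only through $\partial\phi$, so $X$ is divisible by the holomorphic momentum of each $\phi$ leg. Thus $X=0$ for $m=1$, and $j\ge2$ otherwise.

The only such coefficients are therefore those with $\bar\Delta=0$ and $(j,\bar j)=(\Delta,0)$. We call them marginal.

**Lemma 1.** *Every vertex has a limit $X_*(p;\lambda)$ as $\Lambda\to\infty$. For each momentum derivative $\nabla^k$ of order $k$ there is a polynomial $\Pi$ such that, for $\lambda\le\Lambda$,*

$$|\nabla^kX_*|\le\lambda^{D-k}\,\Pi(|p|/\lambda),\qquad|\nabla^k(X-X_*)|\le(\lambda/\Lambda)^{1/2}\lambda^{D-k}\,\Pi(|p|/\lambda).\tag{4.3}$$

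*If $\bar\Delta<0$, then $X_*=0$. If $\bar\Delta=0$, then $X_*$ is a polynomial of bidegree $(\Delta,0)$ near $p=0$.*

*Proof.* Let a dot denote $\lambda\partial_\lambda$ and a prime the derivative with respect to the background. The flow equations are [9]

$$\dot L=\tfrac\hbar2\mathrm{Tr}\,\dot GL''-\tfrac12L'\dot GL',\qquad\dot L_O=\tfrac\hbar2\mathrm{Tr}\,\dot GL_O''-L'\dot GL_O' .\tag{4.4}$$

We have $\dot G_{\phi\phi}=0$. The other components of $\dot G$ are supported in $\lambda/2\le|p|\le\lambda$, where $\chi=1+O(\lambda^2/\Lambda^2)$. They therefore obey bounds of the form (4.3), and their limit is obtained by setting $\chi=1$.

We treat $L$ first and then $L_O$. In each case we use induction on $2l+m+n$, and for a fixed value of this number, induction on $l$. The trace terms involve vertices of order $l-1$ with two more legs, which come earlier. In the bilinear terms, one-leg vertices of $L$ drop out because $\dot G(0)=0$, and $L$ has no two-leg vertex at $l=0$. Every factor taken from $L$ thus has $2l+m+n\ge3$, so these terms also involve only earlier vertices.

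Products, and integration over $|q|\le\lambda$, preserve (4.3). So the right-hand side $\mathcal R$ of the equation $\dot X=\mathcal R$ obeys (4.3), with some limit $\mathcal R_*$.

We next locate the support of $\mathcal R_*$. A trace term involves a vertex with exponent $\bar\Delta-1$ or $\bar\Delta-2$. A bilinear term involves two vertices whose exponents add up to $\bar\Delta$ or $\bar\Delta-1$. By induction, $\mathcal R_*=0$ when $\bar\Delta<0$. When $\bar\Delta=0$, only bilinear terms survive. These contain $\dot G$ at a partial sum of external momenta, so $\mathcal R_*$ vanishes near $p=0$.

For $k>D$ we integrate down from $\Lambda$:

$$\nabla^kX(p;\lambda,\Lambda)=\nabla^kX(p;\Lambda,\Lambda)-\int_\lambda^\Lambda\frac{d\lambda'}{\lambda'}\,\nabla^k\mathcal R(p;\lambda',\Lambda).$$

By (4.2), the first term is bounded by $\Lambda^{D-k}\Pi(|p|/\Lambda)$. Since $D-k+\frac12<0$, the whole expression converges to $-\int_\lambda^\infty\frac{d\lambda'}{\lambda'}\nabla^k\mathcal R_*$, with the error stated in (4.3).

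For $k\le D$ it suffices, by Taylor's formula, to control the derivatives at $p=0$. Only the marginal ones can be nonzero, and these are functions of $\lambda/\Lambda$. Their flow is $O((\lambda/\Lambda)^{1/2})$, because $\mathcal R_*$ vanishes near $p=0$. They therefore converge at that rate. This proves (4.3), and also $\dot X_*=\mathcal R_*$.

Finally, a smooth function that is independent of $\lambda$ and obeys (4.2) is a polynomial of bidegree $(\Delta,\bar\Delta)$. This gives the last two assertions and completes the induction. ∎

By the lemma, the part of $L_*$ linear in $\mu$ equals $\int\mu_aR_a^*(v)$ at small momenta, where $R^*_a$ is a differential polynomial of weight $s_a$. Any tree with $n=1$, other than a single vertex, contains a factor $\theta$ that vanishes there. Hence $R_a^*=R_a+O(\hbar)$. We define

$$P_a^*=\partial^{d_a}v_a+R_a^*=w_a+O(\hbar).\tag{4.5}$$

These polynomials contain everything that the modes near the cutoff leave behind.

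**Lemma 2.** *$L_*$ is the sum of the connected graphs with vertex $\int\mu_aR_a^*$ and propagators (3.2) at $\chi=1$. These graphs have at most one loop.*

*Proof.* At $\chi=1$ there are no $\phi\phi$ lines. Each vertex has one $\mu$ leg and each line uses at least one. A connected graph is therefore either a tree, or a one-loop graph with only $\phi\mu$ lines and no external $\mu$.

Suppose that $m'$ legs $v$ leave the loop, either as external legs or into trees. Apart from the factors $\theta$, the loop integrand is rational and homogeneous of degree $-m'$ in the holomorphic momenta. Its denominators are powers of the line momenta, so it is $O(|q|^{-m'})$ at large loop momentum $q$.

For $m'=1$ the leg has zero momentum and the graph vanishes. For $m'=2$ the leading term is proportional to $q^{-2}$ and has zero angular average. So all loop integrals converge when cut off at $|q|<M$ with $M\to\infty$. They are smooth in the external momenta and unchanged by shifts of $q$.

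The sum of these graphs obeys (4.2) and the flow equation with $\chi=1$, as does $L_*$. Proceed by the same induction as before. At each step the difference of the two vertices is independent of $\lambda$, and hence is a polynomial of bidegree $(\Delta,\bar\Delta)$. The Taylor coefficients of this degree vanish on both sides unless they are marginal. The marginal ones agree by the definition of $R^*$. ∎

## 5. The Screening Identity

The cutoff in (3.1) does not involve $\phi$, so it respects the screening charges. We now use this to determine the form of $P^*$.

**Lemma 3.** *$D_\alpha P^*_a=0$ for every simple root $\alpha$.*

*Proof.* We evaluate $\langle V(x)e^{-U/\hbar}\rangle$ in two steps. First we contract with the massless propagator (2.2). Then we contract with the difference between $\hbar G$ and that propagator, which is smooth in position space.

After the first step, each term is a rational function of the positions times a smooth function of the background. Apply $\bar\partial_x$. On the smooth factor it gives $\alpha\cdot\bar\partial\phi\,V$. On the rational factor it picks out the poles of the operator products

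$$V(x)R_a(y)\sim\sum_{j\ge1}\frac{O_{a,j}(y)}{(x-y)^j}.$$

Each $O_{a,j}$ is of order $\hbar$, and is $V$ times a differential polynomial of weight $s_a-j$. The poles contribute the insertion

$$-\frac1\hbar\sum_{j\geq1}\frac{(-\partial)^{j-1}}{(j-1)!}\big(\mu_aO_{a,j}\big)(x).$$

The terms with $j\ge2$ are total derivatives. For $j=1$ we use (b) together with $V(x)v(y)\sim\hbar\,\alpha V/(x-y)$, which gives $O_{a,1}=-\hbar\,\alpha_a\partial^{d_a}V$. Moving these derivatives onto $\mu_a$, we obtain after the first step

$$\bar\partial V-\partial Y=\alpha\cdot J\,V,\qquad J_a=\bar\partial\phi_a+(-\partial)^{d_a}\mu_a .\tag{5.1}$$

Here $Y$ is an operator of the type admitted in section 4, and $J$ is evaluated on the background. The identity holds before integration over the positions of the interaction vertices, so no boundary terms arise.

In the second step we need the contractions of $J$. Put $\eta=\chi(1-\theta)$ and let $\delta_\eta$ be its kernel. From (3.2),

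$$\langle J_a(x)\mu_b(y)\rangle=0,\qquad\langle J_a(x)v_b(y)\rangle=\hbar\,\delta_{ab}\,(\delta-\delta_\eta)(x-y).$$

The massless propagator accounts for the term $\hbar\delta$. In the second step, $J$ therefore contracts with $v$ through $-\hbar\delta_\eta$. Its contraction with $V(x)$ vanishes by rotation invariance. The $\phi\phi$ self-contractions at a vertex also vanish by rotation invariance, except for a constant multiplying $V$, which is common to all terms. Thus (5.1) becomes the exact identity

$$\bar\partial L_V-\partial L_Y=\alpha\cdot\Big(J+\delta_\eta*\frac{\delta L}{\delta v}\Big)L_V-\hbar\,\alpha\cdot\Big(\delta_\eta*\frac{\delta}{\delta v}\Big)L_V .\tag{5.2}$$

The convolutions are evaluated at $x$. The functional $L_V$ is $e^{\alpha\cdot\phi(x)}$ times a functional of $v$ and $\mu$, and $\delta/\delta v$ acts on that second factor.

Take the part of (5.2) linear in $\mu$, at small nonzero momenta, and let $\Lambda\to\infty$ at fixed $\lambda$. The vertices of $L_V$ with $n=1$ have $\bar\Delta=-1$, so they tend to zero by Lemma 1. This removes the last term of (5.2) as well, because that term integrates such a vertex against the compactly supported integrable function $\eta(q)/q$.

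By Lemma 1, the $n=0$ part of $L_V$ tends to $NV$ with a constant $N=1+O(\hbar)$. The $n=1$ part of $L_Y$ tends to a local expression $Y^*$. Also $\eta\to1$ at small momenta. What remains is

$$-\partial Y^*=N\,V\,\alpha\cdot\frac{\delta}{\delta v}\int\mu_aP_a^* .$$

At each order in the fields, both sides are polynomial in the momenta. The identity therefore holds for all momenta. Integrating it over $x$ gives $\int\mu_aD_\alpha P^*_a=0$ for arbitrary $\mu$. ∎

By (a) and (4.5) we conclude that

$$P_a^*(v)=F_a\big(w(v)\big),\qquad F_a=w_a+O(\hbar),\tag{5.3}$$

with $F_a$ a differential polynomial of weight $s_a$.

## 6. The Effective Action of W Gravity, Continued

We insert Lemma 2 in (4.1) and let $\lambda\to0$ at generic momenta. The factors $\theta$ on tree lines become 1. The poles in the single loop momentum are at separated points, and the loop integral tends to its principal value.

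The resulting graphs are those of the action $S_0+\int\mu_a(P_a^*-t_a)$. The trees sum to its stationary value, and the loops sum to a determinant:

$$\Gamma_{eff}[t]=\frac1\hbar S_0[\phi]+\log\mathrm{Det}\,\frac{\delta P^*}{\delta v},\qquad P^*(v)=t .\tag{6.1}$$

Here $\log\mathrm{Det}\,\mathcal M=\mathrm{Tr}\log\big(\mathcal M(0)^{-1}\mathcal M(v)\big)$. The trace includes the principal value integral over the loop momentum, taken symmetrically at infinity.

The same definition applies to any matrix operator that is built from $\partial^{\pm1}$ and differential polynomials in $v$, is homogeneous in weight, and is invertible at $v=0$. As in Lemma 2, a term with $m'\ge2$ fields has an integrand of order $|q|^{-m'}$, so shifts of $q$ are allowed. The trace is therefore cyclic, and the Baker–Campbell–Hausdorff formula shows that Det is multiplicative. For a block triangular operator, Det is the product over the diagonal blocks.

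**Lemma 4.** $\log\mathrm{Det}(\delta P^*/\delta v)=-h^\vee S_0[\phi]$.

*Proof.* When the generators are ordered by spin, $\delta F/\delta w$ is block triangular with constant diagonal blocks. By (5.3) it is enough to treat $\mathcal M=\delta w/\delta v$.

Write $\nabla_v=\partial+f-v$, and write $\nabla_w$ for the right-hand side of (2.1). Define $\mathfrak b$-valued operators on $\mathfrak h\oplus\mathfrak n$ and on $\mathfrak s\oplus\mathfrak n$ by

$$\mathcal A(\delta v,\xi)=-\delta v+[\nabla_v,\xi],\qquad\mathcal B(\delta w,\xi)=\delta w+[\nabla_w,\xi].$$

Varying (2.1) gives

$$\mathrm{Ad}_{\mathsf n}\circ\mathcal A=\mathcal B\circ\mathcal C,\qquad\mathcal C(\delta v,\xi)=\big(\mathcal M\delta v,\ \delta\mathsf n\,\mathsf n^{-1}+\mathrm{Ad}_{\mathsf n}\xi\big).$$

The operator $\mathrm{Ad}_{\mathsf n}$ is unipotent and $\mathcal C$ is block triangular, so $\mathrm{Det}\,\mathcal C=\mathrm{Det}\,\mathcal M$. The operator $\mathcal B$ is the constant isomorphism $(\delta w,\xi)\mapsto\delta w+[f,\xi]$ plus terms of strictly higher principal degree, so $\mathrm{Det}\,\mathcal B=1$. Finally, $\mathcal A$ is triangular with respect to height, with diagonal entries $-1$ on $\mathfrak h$ and $\partial-\beta\cdot v$ on the root space of $\beta>0$. Therefore

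$$\mathrm{Det}\,\mathcal M=\prod_{\beta>0}\mathrm{Det}(\partial-\beta\cdot v).$$

Each factor is Schwinger's abelian determinant [14]. The Green function of $\partial-\beta\cdot v$ is $e^{\beta\cdot(\phi(x)-\phi(y))}/(\bar x-\bar y)$. Its angular average as $y\to x$ is $\beta\cdot\bar\partial\phi(x)$, and this average is what the symmetric $q$ integral computes. Hence

$$\delta\log\mathrm{Det}(\partial-\beta\cdot v)=-\int(\beta\cdot\delta v)(\beta\cdot\bar\partial\phi).$$

Summing over the roots with $\sum_{\beta>0}\beta_a\beta_b=h^\vee\delta_{ab}$ gives $-h^\vee\delta S_0$. ∎

Equation (6.1) now reads $\Gamma_{eff}=(\hbar^{-1}-h^\vee)S_0[\phi]$. With (2.4) and (5.3) this is (3.3), and (2.3) gives (3.4).

It remains to show that the order of the limits is irrelevant. For $\lambda<1/2$ and $\Lambda\ge1$, each vertex of $L^{\lambda,\Lambda}$ is a finite sum of graphs whose vertices are those of $L^{1,\Lambda}$. The lines are the $\phi\mu$ and $\mu\mu$ propagators, with $\theta$ replaced by $\theta_\lambda(1-\theta_1)$, so all loop momenta are bounded. A graph with a line of identically zero momentum vanishes.

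In every other graph of (4.1), the $\lambda$ dependence is contained in a factor $\prod_i\theta_\lambda(p_i)\,p_i^{-n_i}$. Here the $p_i$ are nonzero holomorphic linear functions of the loop and external momenta. Such a product converges as a distribution to the principal value of $\prod_ip_i^{-n_i}$ when $\lambda\to0$. This is Theorem 1 of Björk and Samuelsson [15], in the case without residue factors.

The rest of the integrand is smooth and independent of $\lambda$. By Lemma 1 it converges with all its derivatives as $\Lambda\to\infty$. The pairing of the two factors therefore has a joint limit, which must equal the iterated limit computed above. This completes the proof of the theorem.

## 7. The Renormalization Constants of $W_3$ Gravity

For $sl_3$ we label the generators by their spins and write $v=\sqrt2\,(x,y)$. The simple roots take the values $x\pm\sqrt3\,y$ on $v$, and

$$w_2=\sqrt2\,\big[\partial x-\tfrac12(x^2+y^2)\big],\qquad w_3=\sqrt2\,\big[\partial^2y-3x\,\partial y-y\,\partial x+2x^2y-\tfrac23y^3\big].$$

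We take $P_2$ proportional to the stress tensor and $P_3$ primary. We normalize them so that their terms without derivatives are those of $w_2$ and $w_3$. The Feynman rules are invariant under $y\to-y$, $\mu_3\to-\mu_3$. This excludes a term $\partial w_2$ in $F_3$, so

$$F_2=z_2w_2,\qquad F_3=z_3w_3 .$$

The standard currents are $T=\sqrt2P_2/\hbar$ and $W=\mathrm{const}\cdot\hbar^{-3/2}(5c+22)^{-1/2}P_3$ [16]. Let $\Gamma_L[T,W]$ be the classical functional of [4, 5], which has level $c/24$. The theorem then says, to all orders, that

$$\Gamma_{eff}[T,W]=Z_k\,\Gamma_L[Z_TT,Z_WW],\qquad c=50+24\Big(k_c+3+\frac1{k_c+3}\Big),$$

$$Z_k=\frac{24k_c}{c},\qquad Z_T=\frac1{z_2}\,\frac{c\hbar}{24},\qquad Z_W=\frac1{z_3}\Big(\frac{c\hbar}{24}\Big)^{3/2}\Big(1+\frac{22}{5c}\Big)^{1/2}.\tag{7.1}$$

To find $z_2$ and $z_3$ at one loop, it is enough to take a constant background with $x=0$. We may set $\theta=1$: each one-loop graph with an external $\mu$ contains a $\phi\phi$ line, so the region $|q|<\lambda$ contributes $O(\lambda^2/\Lambda^2)$.

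Put $u=y/(iq)$. The normalized linearization $\partial^{-d}\,\delta w/\delta v$ of the Miura map is

$$A(q)=\begin{pmatrix}1&-u\\-u&1-2u^2\end{pmatrix},\qquad B\equiv A(-q)^{t}A(q)=1+\begin{pmatrix}-u^2&-2u^3\\2u^3&-5u^2\end{pmatrix}+O(u^4).$$

Integrating out the fluctuation of $\mu$, with $\kappa=\chi^{-1}-1$, gives the $v$ propagator in this background:

$$G_{vv}=\frac q{\bar q}\,\kappa(\kappa+B)^{-1}=\frac q{\bar q}\Big[1-\chi-\chi(1-\chi)(B-1)+O(u^4)\Big].$$

The one-loop correction to $P_a$ is the term of order $y^{s_a}$ in $\frac\hbar2\int_q\mathrm{tr}\,H_aG_{vv}$. Here $H_a$ is the Hessian of $\int w_a$:

$$H_2=-\frac1{\sqrt2}\,\mathbf 1,\qquad H_3=\sqrt2\begin{pmatrix}2y&-iq\\iq&-2y\end{pmatrix}.$$

At the required orders,

$$\mathrm{tr}\,H_2(B-1)=\frac{3\sqrt2\,y^2}{(iq)^2},\qquad\mathrm{tr}\,H_3(B-1)=\frac{4\sqrt2\,y^3}{(iq)^2}.$$

The corrections are thus $3\hbar I_\chi y^2/\sqrt2$ and $2\sqrt2\,\hbar I_\chi y^3$, where

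$$I_\chi=\int_0^\infty\frac{d\sigma}{\sigma}\,\chi(\sigma)\big(1-\chi(\sigma)\big).$$

Comparing with $w_2=-y^2/\sqrt2$ and $w_3=-2\sqrt2\,y^3/3$, we find that both $z_2$ and $z_3$ equal $1-3\hbar I_\chi+O(\hbar^2)$. Up to terms of order $1/c^2$,

$$Z_k=1-\frac{122}{c},\qquad Z_T=1+\frac{50+72I_\chi}{c},\qquad Z_W=1+\frac{386/5+72I_\chi}{c}.\tag{7.2}$$

As $\chi$ approaches a step function, $I_\chi\to0$ and we recover the one-loop values of [3, 5]. For $\chi=e^{-\sigma}$, on the other hand, $I_\chi=\log2$.

In [5] one has $Z_T\propto Z_A^{-2}$ and $Z_W\propto Z_A^{-3}$, and the choice $Z_A=(k_c+3)/(k_c+6)$ corresponds to $z_2=z_3=1$. Those formulas therefore require $z_3^2=z_2^3$, whatever $Z_A$ may be. This relation fails at one loop whenever $I_\chi\neq0$.

## 8. Conclusions

With the regularization (3.2), the loop expansion of chiral $W$ gravity is finite for every principal $W$ algebra. Its sum is the constrained WZW action at the KPZ level. For $W_3$ gravity, the functional form of the effective action and the exact value of $Z_k$ no longer depend on a conjecture.

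The field renormalizations behave differently. They are finite to all orders, but (7.2) shows that they have no cutoff independent value. The all-order values proposed in [3] amount to a normalization of the gauge fields.

Our argument bypasses conjecture 1 of [5] and does not prove it. The corresponding free field realization of an affine algebra contains fields of weight zero, which allow marginal terms beyond those found in section 4. The same issue arises for non-principal $W$ algebras with affine currents. These cases, and the extension to Riemann surfaces, are not covered here.
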